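\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\def\Pb{\mathbb{P}} \def\E{\mathbb{E}}
\def\cI{\mathcal{I}} \def\cE{\mathcal{E}} \def\cR{\mathcal{R}} \def\cS{\mathcal{S}}
\def\cJ{\mathcal{J}} \def\cN{\mathcal{N}} \def\cG{\mathcal{G}}
\def\mA{\mathsf{A}} \def\mC{\mathsf{C}} \def\mI{\mathsf{I}} \def\ii{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title{Capacity and Dispersion of Gaussian Many-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Gaussian many-access channel, the number of users grows with the blocklength $n$ and each user is active at random. Chen, Chen, and Guo found the leading term of the optimal message length under two growth conditions. This paper removes both conditions, proves a strong converse, and determines the second-order term at every fixed error probability, assuming only that the mean number $k$ of active users tends to infinity. When all users are active, that term vanishes and the channel dispersion governs the next one. For error probabilities below $1/2$, the dispersion equals that of a single transmitter holding the total power if $k=o(n/\log n)$, which includes any fixed number of users. It is twice as large if $k$ grows faster than $n/\log n$. For error probabilities above $1/2$, it is determined for all $k$. The minimum cost of identifying the active users is also found.
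\end{abstract}

\section{Introduction}

A receiver that serves many sporadically active devices must learn who is transmitting, and what, from a block that may be shorter than the number of devices. Chen, Chen, and Guo~\cite{ccg} introduced the many-access channel (MnAC) to study this problem. There are $\ell$ users of power $P$, each active with probability $\alpha$, where $\ell$ and $\alpha$ depend on the blocklength $n$. With $k=\alpha\ell$, their main theorem identifies the message-length capacity as
\begin{align}\label{eq:B}
B(n)=B_1(n)-\frac{H_2(\alpha)}{\alpha},\qquad B_1(n)=\frac{n}{2k}\log(1+kP).
\end{align}
It assumes that $k\to\infty$, that $k=O(n)$ and $\log\ell=o(k)$, and that $\theta=\lim H_2(\alpha)/(\alpha B_1(n))$ is less than~1. The theorem concerns vanishing error probability and is accurate to a factor $1+o(1)$. At this precision the power $P$ has no effect, and the capacity at $\theta=1$ is not determined.

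Later work on many users has treated per-user error at finite energy per bit~\cite{pol} and capacity per unit energy~\cite{rk}. In~\cite{rk} a transition occurs at $n/\log n$ users, for a quantity different from ours. Identifying the active users is a support recovery problem, for which sharp first-order thresholds are known in several sparse regimes~\cite{jkr,sc,rxz}.

Second-order results have been obtained for a fixed number of users. The single-user dispersion was found in~\cite{hay,ppv}. For the Gaussian multiaccess channel, inner bounds are given in~\cite{ml,smg,yke}, the strong converse in~\cite{ft}, and a converse of order $\sqrt n$ in~\cite{kos}. Tan~\cite{tan1,tan2} recently determined the exact second-order region for two users, at the corner points and in the interior of the sum-rate face. Yavas and Tan~\cite{yt} treat two-user discrete channels, and Han and Yagi~\cite{hy} use Tan's method to reprove the strong converse for any fixed number of users. To our knowledge, the second-order term was not known for three or more users, or for a growing population.

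In this paper, we show that~\eqref{eq:B} is a sharp threshold whenever $k\to\infty$ (Theorem~\ref{thm:cap}), and we find the second-order term caused by random activity (Theorem~\ref{thm:random}). For always-active users we find the dispersion (Theorem~\ref{thm:disp}), with one exception: if $k$ is of the exact order $n/\log n$ and the error probability is below $1/2$, we only bound it within a factor of two.

Several ideas come from the two-user work. Inflating a Gaussian reference law on a few exceptional directions is due to Tan~\cite{tan1,tan2}. So is passing to a product subcode on which correct decoding is nearly independent of product events; see also~\cite{yt}, which bounds the divergence of the output conditioned on correct decoding in the manner of~\cite{pv}. Our extremal choice of that subcode resembles Kosut's wringing step~\cite{kos}. That mixing power splits lowers the dispersion was shown in~\cite{tan2}. The main additions here are a central limit theorem for the cross terms of any number of codebooks, an argument that too many users cannot be kept orthogonal, and a code in which each user moves the fluctuation of its private energy into a shared block.

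Logarithms are to base $e$, $H_2$ is the binary entropy function, $Q$ is the standard Gaussian tail function, and $[k]=\{1,\dots,k\}$. The density of $\cN(0,v\mI)$ is $g_v$, in the dimension of its argument, and $\phi=g_1$. We write $\Rightarrow$ for convergence in distribution and $O_{\Pb},o_{\Pb}$ for bounds in probability. The letter $c$ denotes positive constants that may change from line to line.

Section~\ref{sec:model} states the results. Sections~\ref{sec:conv} and~\ref{sec:ach} prove Theorems~\ref{thm:cap} and~\ref{thm:random}, Sections~\ref{sec:conv3} and~\ref{sec:ach3} prove Theorem~\ref{thm:disp}, and Section~\ref{sec:end} lists what remains open.

\section{System Model and Main Results}\label{sec:model}

Fix $P>0$. Let $\ell=\ell_n\ge1$ and $\alpha=\alpha_n\in(0,1]$ be arbitrary sequences, and let $k=\alpha\ell$. The receiver observes
\begin{align}
Y=\sum_{i=1}^{\ell}X_i+Z\in\mathbb{R}^n,\qquad X_i=s_i(W_i),\qquad Z\sim\cN(0,\mI).
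\end{align}

\begin{definition}
An $(M,n)$ code consists of codewords $s_i(0)=0,s_i(1),\dots,s_i(M)$ with $\|s_i(w)\|^2\le nP$ for each user $i$, and a decoder $\mathcal D$. The messages $W_i$ are independent of each other and of $Z$. Each equals $0$ with probability $1-\alpha$ and is otherwise uniform on $[M]$. With $W=(W_1,\dots,W_\ell)$, the error probability is $\Pb\{\mathcal D(Y)\ne W\}$.
\end{definition}

\begin{definition}
The infimum of the error probability over $(M,n)$ codes is $\epsilon^*(n,M)$. The largest $M$ for which some code has error probability at most $\epsilon$ is $M^*(n,\epsilon)$, taken to be $0$ if there is none.
\end{definition}

Choosing random subcodebooks shows that any $M\le M^*(n,\epsilon)$ is also attained. We drop the argument of $B$ and $B_1$ and put
\begin{align}
\sigma^2=1+kP,\quad m=\frac nk,\quad \beta=\frac M\alpha,\quad \cI=\frac n2\log\sigma^2,\quad H=k\log M+\ell H_2(\alpha).
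\end{align}
Thus $H$ is the entropy of $W$, and $\cI-H=k(B-\log M)$.

\subsection{The Message-Length Capacity}

\begin{theorem}[Capacity and strong converse]\label{thm:cap}
Suppose $k\to\infty$ and $M=M_n\ge2\alpha$. Fix $\delta\in(0,1)$.
\begin{itemize}
\item If $H\ge(1+\delta)\cI$, then $\epsilon^*(n,M)\to1$.
\item If $H\le(1-\delta)\cI$, then $\epsilon^*(n,M)\to0$.
\end{itemize}
\end{theorem}

The condition $M\ge2\alpha$ holds whenever $M\ge2$; the case $M=1$ is completed in Corollary~\ref{cor:id}. As an example, the largest number of always-active users that can each send one bit is $(\frac12+o(1))\,n\log_2n$.

\begin{theorem}[Second-order term with random access]\label{thm:random}
Suppose $k\to\infty$. For every $\epsilon\in(0,1)$,
\begin{align}\label{eq:random}
M^*(n,\epsilon)=\exp\Big\{B-\frac{B_1}{\sqrt k}\Big(\sqrt{1-\alpha}\;Q^{-1}(\epsilon)+o(1)\Big)\Big\}+O(1).
\end{align}
If $B_1\to\infty$, the $O(1)$ term amounts to subtracting $O(\alpha)$ and rounding down.
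\end{theorem}

Here and in Theorem~\ref{thm:disp}, the $O(1)$ term is eventually bounded by an absolute constant, which we do not optimize. It is an error in the number of messages, not in the message length.

Heuristically, each active user brings about $B_1$ nats, identity included, and the number of active users has standard deviation $\sqrt{k(1-\alpha)}$. The code must leave room for this fluctuation. Theorem~\ref{thm:random} also applies at $\theta=1$. For instance, the scaling $k=n/4$, $\ell=n^3$ considered in~\cite{ccg} has $\theta=1$ and $e^{B}\to P^2/(64e)$. Unless this limit is an integer, $M^*(n,\epsilon)=\lfloor P^2/(64e)\rfloor$ for all large $n$.

\subsection{The User Identification Cost}

When $M=1$, the receiver only has to find the active set.

\begin{corollary}[Minimum identification cost]\label{cor:id}
Let $M=1$ and let $\alpha$ depend on $\ell$ so that $\ell\alpha(1-\alpha)\to\infty$. Put
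\begin{align}
n(\ell)=\frac{2\ell H_2(\alpha)}{\log(1+\ell\alpha(1-\alpha)P)}.
\end{align}
For every $\delta\in(0,1)$, the optimal error probability tends to $0$ if $n\ge(1+\delta)n(\ell)$ and to $1$ if $n\le(1-\delta)n(\ell)$.
\end{corollary}
\begin{IEEEproof}
Replacing $Y$ by $\sum_is_i(1)-Y$ exchanges $\alpha$ and $1-\alpha$, so we may assume $\alpha\le1/2$. Then $n(\ell)\to\infty$ and its denominator is asymptotic to $\log\sigma^2$. The optimal error probability is nonincreasing in $n$, so Theorem~\ref{thm:cap} gives the claim.
\end{IEEEproof}

This closes the gap left in Case~2 of~\cite[Th.~2]{ccg}, which contains every constant $\alpha\in(0,1)$.

\subsection{The Dispersion without Random Access}

Define
\begin{align}
V=\frac{kP(kP+2)}{2(1+kP)^2},\qquad V'=V+\frac{k(k-1)P^2}{2(1+kP)^2}.
\end{align}
The first is the dispersion of one transmitter with power $kP$. As $k\to\infty$, $V\to1/2$ and $V'\to1$.

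\begin{theorem}[Dispersion with always-active users]\label{thm:disp}
Let $\alpha=1$ and let $k=\ell_n$ be any sequence, bounded or not. For every $\epsilon\in(0,1)$ there are $v_n\in[V,V']$ such that
\begin{align}\label{eq:disp}
M^*(n,\epsilon)=\exp\Big\{B_1-\frac{\sqrt n}{k}\Big(\sqrt{v_n}\;Q^{-1}(\epsilon)+o(1)\Big)\Big\}+O(1).
\end{align}
One can take the following values.

\emph{Case 1)} If $\epsilon<1/2$ and $(k\log n)/n\to0$, then $v_n=V$.

\emph{Case 2)} If $\epsilon<1/2$ and $(k\log n)/n\to\infty$, then $v_n=V'$.

\emph{Case 3)} If $\epsilon\ge1/2$, then $v_n=V'$.
\end{theorem}

For $k=1$ this is in~\cite{hay,ppv}, and $k=2$ is covered by~\cite{tan2}. The difference $V'-V$ comes from inner products between the codewords of different users. Private dimensions remove them. Informally, a user's signal in its private dimensions must then look Gaussian, tails included, up to an error polynomially small in $n$. The power constraint permits this when $m$ is much larger than $\log n$ and forbids it when $m$ is much smaller.

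All three theorems can be checked along subsequences. We therefore assume, when convenient, that a sequence under discussion has a finite or infinite limit, and we write $\alpha_\infty=\lim\alpha$. If $B_1$ is bounded, Theorem~\ref{thm:cap} gives $|M^*(n,\epsilon)-e^B|\le3$ for large $n$, while $B_1/\sqrt k$ and $\sqrt n/k$ vanish. Hence we may assume $B_1\to\infty$ in proving Theorems~\ref{thm:random} and~\ref{thm:disp}.

\section{Converse of Theorems~\ref{thm:cap} and~\ref{thm:random} (Random Access)}\label{sec:conv}

\subsection{The Information in the Messages}

Let $K$ be the number of active users, $\pi$ the law of $W$, and $\imath(W)=-\log\pi(W)$. For $\alpha<1$ we have $\imath(W)=K\log\beta-(\ell-K)\log(1-\alpha)$. Since $\Var K=k(1-\alpha)$ and $x\log^2x\le1$ on $(0,1]$,
\begin{align}\label{eq:iW}
k\log\beta\le H\le k\log\beta+k,\qquad \imath(W)=H+(K-k)\log\beta+O_{\Pb}(\sqrt k).
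\end{align}
This is trivially true for $\alpha=1$. If $k\to\infty$, then $(K-k)/\sqrt k\Rightarrow\cN(0,1-\alpha_\infty)$, and $\imath(W)=(1+o_{\Pb}(1))H$ provided $\beta\ge2$. If also $B_1\to\infty$, then $m=o(B_1)$ gives
\begin{align}\label{eq:small}
\sqrt k+\sqrt n+n/\sqrt k=\sqrt k\,(1+\sqrt m+m)=o(B_1\sqrt k).
\end{align}

\subsection{A Reference Output Law}\label{sec:ref}

Consider any code. Let $\Sigma=\sum_i\Cov X_i$ and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $(\mI+\Sigma)/\sigma^2$. The power constraint gives $\sum_j\lambda_j\le n$. Fix a constant $\Lambda\ge3$. Let $\mA$ have the same eigenvectors, with eigenvalue $\sigma^{-2}$ if $\lambda_j\le\Lambda$ and $\sigma^{-2}/\lambda_j$ otherwise. Put
\begin{align}
U_0=\mA^{1/2}Z,\qquad U_i=\mA^{1/2}(X_i-\E X_i),\qquad \mC_i=\Cov U_i,\qquad \bar Y=\sum_{i\ge0}U_i .
\end{align}
The $U_i$ are independent and centered, and
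\begin{align}\label{eq:U}
\sum_{i\ge0}\mC_i\preceq\Lambda\mI,\qquad \sum_{i\ge0}\tr\mC_i\le n,\qquad \|U_i\|^2\le4m\quad(i\ge1).
\end{align}
Let $q$ be the density of $\cN(\E Y,\mA^{-1})$. Then
\begin{align}\label{eq:j}
\jmath:=\log\frac{\phi(Z)}{q(Y)}=\cI+L+\frac12\big(\|\bar Y\|^2-\|Z\|^2\big),\qquad L=\frac12\sum_{\lambda_j>\Lambda}\log\lambda_j .
\end{align}

\begin{lemma}\label{lem:j}
For every sequence of codes, $\E\jmath\le\cI$ and $\jmath\le\cI+O_{\Pb}(\sqrt n+n/\sqrt k)$.
\end{lemma}
\begin{IEEEproof}
We have $2L+\E\|\bar Y\|^2=\sum_{\lambda_j>\Lambda}(1+\log\lambda_j)+\sum_{\lambda_j\le\Lambda}\lambda_j\le n$. The variables $\|U_i\|^2$ and $\ip{U_i}{U_j}$, $i<j$, are pairwise uncorrelated. By~\eqref{eq:U},
\[
\Var\|\bar Y\|^2=\sum_i\Var\|U_i\|^2+2\sum_{i\ne j}\tr(\mC_i\mC_j)\le2n+4mn+2\Lambda n .
\]
Chebyshev's inequality completes the proof.
\end{IEEEproof}

Let $\cE=\{\mathcal D(Y)=W\}$ be the event of correct decoding. As in~\cite{vh}, for every $x>0$,
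\begin{align}\label{eq:vh}
\Pb\{\cE,\ \jmath\le\imath(W)-x\}\le e^{-x}.
\end{align}
Indeed, on this event the joint density of $(W,Y)$ is at most $e^{-x}q(Y)$, and the decoding regions are disjoint.

\subsection{Completion of the Converse}

If $H\ge(1+\delta)\cI$, then~\eqref{eq:iW} and Lemma~\ref{lem:j} show that $\imath(W)-\jmath\ge\log n$ with probability tending to one. By~\eqref{eq:vh}, the converse of Theorem~\ref{thm:cap} follows.

For Theorem~\ref{thm:random}, let $z<\sqrt{1-\alpha_\infty}\,Q^{-1}(\epsilon)$ and $\log M\ge B-zB_1/\sqrt k$. Then $\beta\to\infty$. By Theorem~\ref{thm:cap} we may assume $H\sim\cI$, so that $\log\beta\sim B_1$. Now~\eqref{eq:iW}, \eqref{eq:small}, and Lemma~\ref{lem:j} give
\[
\frac{\imath(W)-\jmath-\log n}{B_1\sqrt k}\ge\frac{K-k}{\sqrt k}-z-o_{\Pb}(1).
\]
By~\eqref{eq:vh}, $\liminf\epsilon^*(n,M)\ge\Pb\{\cN(0,1-\alpha_\infty)>z\}>\epsilon$.

\section{Achievability of Theorems~\ref{thm:cap} and~\ref{thm:random} (Random Access)}\label{sec:ach}

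We draw all codewords independently and uniformly from the sphere of radius $\sqrt{nP}$, and decode identities and messages jointly. Let $T_d$ denote a sum of $d$ independent codewords.

\begin{lemma}\label{lem:sphere}
For all large $n$, all $d\ge0$, and all $t\in\mathbb R^n$,
\begin{align}\label{eq:mgf}
\E e^{\ip t{T_d}}\le e^{dP\|t\|^2/2},\qquad \big|\E e^{\ii\ip t{T_d}}\big|\le e^{-dP\|t\|^2/2}+e^{-nd/8}.
\end{align}
If $T$ is rotation invariant and $\|T\|^2\le\rho$, then for all $y$, with an absolute constant $c$,
\begin{align}\label{eq:mix}
\E\,\phi(y-T)\le c(1+\rho)\,\E\,g_{1+\|T\|^2/n}(y).
\end{align}
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:sphere}.
\end{IEEEproof}

\begin{proposition}\label{prop:ach}
Suppose $k\to\infty$, $\beta\ge2$, and $k\log\beta\le2\cI$. Let $\eta=10^{-3}$. Then, for some constant $c$,
\begin{align}\label{eq:ach}
\epsilon^*(n,M)\le\Pb\{\imath(W)+\Gamma\ge\hat\jmath\}+o(1),\qquad \Gamma=\frac{2k}{\beta}\big(e^{m/\eta}-1\big)+c\log n,
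\end{align}
where $\hat\jmath=\log[\phi(Z)/g_{1+KP}(Y)]$ and $Y=T_K+Z$.
\end{proposition}

The hypotheses imply $k=O(n\log n)$. Call a message tuple typical if its number of active users is within $\eta k$ of $k$. The true tuple is typical with probability tending to one. The decoder maximizes $\pi(w')\phi(Y-\sum_is_i(w_i'))$ over typical $w'$.

For a typical true tuple $w$ and a typical competitor $w'$, let $j$ be the number of users with $w_i=w_i'\ne0$, and put $s=K-j$. Let $d$ be the number of nonzero codewords used by exactly one of $w,w'$. Call $w'$ \emph{near} if $s\le\eta k$, in which case $d\le4\eta k$, and \emph{far} otherwise. The next two subsections prove Proposition~\ref{prop:ach}.

\subsection{Near Competitors}

By the Bhattacharyya bound, near competitors contribute at most $\sum\sqrt{\pi(w)\pi(w')}\,\E e^{-\|T_d\|^2/8}$, summed over pairs with $1\le d\le4\eta k$. Averaging the second inequality in~\eqref{eq:mgf} over $t\sim\cN(0,\mI/4)$ gives
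\[
\E e^{-\|T_d\|^2/8}\le(1+dP/4)^{-n/2}+e^{-nd/8}\le2(1+c_1d)^{-n/2},\qquad c_1=\min\{P,1\}/4 .
\]
The sum of $\sqrt{\pi(w)\pi(w')}$ over all pairs with a given $d$ is the coefficient of $x^d$ in
\[
\Big(1+2\sqrt{\alpha(1-\alpha)M}\,x+\alpha(M-1)x^2\Big)^{\ell}.
\]
This polynomial is dominated coefficientwise by $(1+\alpha\sqrt\beta\,x)^{2\ell}$, so the coefficient is at most $(2ek\sqrt\beta/d)^d$. Since $\log2\le\log\beta\le m\log\sigma^2$, its logarithm is at most $h(d/k)\,n\log\sigma^2$, where $h(x)=x(\log_2(2e/x)+1/2)$.

The function $h$ increases on $(0,1]$, and $h(4\eta)<1/12$. For $d\ge\sqrt k$ and large $k$, we have $\log\sigma^2\le3\log(1+c_1d)$. For $d<\sqrt k$, we have $h(d/k)\log\sigma^2\to0$ uniformly. In both cases the coefficient is eventually at most $(1+c_1d)^{n/4}$. The total contribution is at most $2\sum_{d\ge1}(1+c_1d)^{-n/4}$, which vanishes.

\subsection{Far Competitors}

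Fix $w$ and a far $w'$, and put $a=1+KP$ and $b=1+sP$. Write $Y=Y'+T_j$, where $T_j$ is the sum of the shared codewords and $Y'=T_s+Z$ is independent of it. We claim that, for large $n$ and every $v\ge1$,
\begin{align}\label{eq:far}
\E\frac{g_v(Y')}{g_a(Y)}\le2\Big(\frac ab\Big)^n\le2e^{jm/\eta}.
\end{align}
The second inequality holds because $a/b\le1+j/s$. For the first, write $e^{\|u\|^2/(2a)}$ as the average of $e^{\ip tu}$ over $t\sim\cN(0,\mI/a)$. Then~\eqref{eq:mgf} and a Gaussian integral give
\[
\E\frac1{g_a(y+T_j)}\le\Big(\frac ab\Big)^n\frac1{g_b(y)} .
\]
Next, $g_v(y)/g_b(y)=(b/v)^{n/2}\exp\{(1/b-1/v)\|y\|^2/2\}$. If $v\ge b$, the same device gives $\E[g_v(Y')/g_b(Y')]\le1$. If $v<b$, we use $e^{\ii\ip tu}$ with $t\sim\cN(0,(1/v-1/b)\mI)$ and obtain the bound $1+b^{n/2}e^{-ns/8}$. This is at most $2$ for large $n$, since $s>\eta k\to\infty$. Thus~\eqref{eq:far} holds.

The residual for $w'$ is $Y'-T'$, where $T'$ is a sum of at most $2k$ codewords that were not sent. Let $\E'$ average over those codewords. Given $w$, the transmitted codewords, and $Z$, Markov's inequality bounds the probability that a far competitor wins or ties by
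\[
e^{\imath(w)-\hat\jmath}\,\Xi,\qquad \Xi=\sum_{w'\text{ far}}\pi(w')\frac{\E'\phi(Y'-T')}{g_a(Y)} .
\]
When $w'$ is drawn from $\pi$, $j$ is binomial with parameters $K\le2k$ and $1/\beta$. Hence~\eqref{eq:mix} and~\eqref{eq:far} give
\[
\E[\Xi\mid W=w]\le2c(1+4k^2nP)\Big(1+\frac{e^{m/\eta}-1}{\beta}\Big)^{2k}\le\frac{e^\Gamma}{n^2},
\]
if the constant in $\Gamma$ is large enough. So $\Xi\le e^\Gamma/n$ with probability at least $1-1/n$, and~\eqref{eq:ach} follows.

\subsection{Completion of the Achievability Proof}

Given $K$, the variable $\|Y\|^2/(1+KP)$ has mean $n$ and variance at most $2n$. Therefore
\begin{align}\label{eq:jhat}
\hat\jmath=\frac n2\log(1+KP)+O_{\Pb}(\sqrt n)=\cI+O_{\Pb}(\sqrt n+n/\sqrt k).
\end{align}

Suppose $H\le(1-\delta)\cI$. If $m\le1$, then $\Gamma=O(n)$. If $m>1$, increase $M$ as far as this hypothesis allows. Then $\log\beta\ge(1-\delta)\frac m2\log\sigma^2-2$, so $e^{m/\eta}/\beta\to0$ and again $\Gamma=O(n)$. As $n=o(\cI)$, \eqref{eq:iW}, \eqref{eq:ach}, and~\eqref{eq:jhat} complete the proof of Theorem~\ref{thm:cap}.

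Now let $B_1\to\infty$, and let $\bar M$ be real with $\log(\bar M/\alpha)\sim B_1$. Put $c_0=4e^{4/\eta}$ and $M=\lfloor\bar M-c_0\alpha\rfloor$. There is nothing to prove unless $M\ge1$. In that case $\log\beta\sim B_1$, and
\begin{align}\label{eq:round}
k\log M+\Gamma\le k\log\bar M+O(\log n).
\end{align}
Indeed, for $m\le4$ we have $\log(\bar M/M)\ge\log(1+c_0/\beta)\ge2e^{m/\eta}/\beta$ eventually. For $m>4$ we have $\log(ke^{m/\eta}/\beta)\le\log k-(1-o(1))\frac m2\log k\to-\infty$.

Take $\log\bar M=B-zB_1/\sqrt k$ with $z>\sqrt{1-\alpha_\infty}\,Q^{-1}(\epsilon)$. By~\eqref{eq:iW}, \eqref{eq:small}, \eqref{eq:ach}, \eqref{eq:jhat}, and~\eqref{eq:round},
\[
\limsup\epsilon^*(n,M)\le\Pb\{\cN(0,1-\alpha_\infty)\ge z\}<\epsilon .
\]
This proves Theorem~\ref{thm:random}.

\section{Converse of Theorem~\ref{thm:disp} (the Dispersion)}\label{sec:conv3}

We may assume that $k$ is constant or tends to infinity. Let $\gamma=1-\sigma^{-2}$. In limit statements, $\gamma,V,V'$ stand for their limits. Note that $V=\gamma(1-\gamma)+\gamma^2/2$ and $V'=V+\gamma^2(1-1/k)/2$. Put
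\[
N(a)=\ip aZ-\frac\gamma2\big(\|Z\|^2-n\big).
\]
Rotating $a$ to the first coordinate axis shows that, for deterministic $a=a_n$,
\begin{align}\label{eq:noise}
\|a\|^2/n\to\gamma(1-\gamma)\quad\text{implies}\quad N(a)/\sqrt n\Rightarrow\cN(0,V).
\end{align}

Fix $z\in\mathbb R$. Suppose there are codes with $M\ge2$, error probability at most $\epsilon$, and $k\log M\ge\cI-z\sqrt n$. It suffices to prove that
\begin{align}\label{eq:goal}
z\ge\min_{v\in[V,V']}\sqrt v\,Q^{-1}(\epsilon),\qquad\text{and}\qquad z\ge Q^{-1}(\epsilon)\ \text{ if }m=o(\log n).
\end{align}

\subsection{Restriction to a Subcode}

Let $\kappa=n^{-1/4}$. Among nonempty product sets $\cR\subseteq[M]^k$, choose one that maximizes $\Pb\{\cE\mid W\in\cR\}\,\Pb\{W\in\cR\}^\kappa$. From now on, $W$ is uniform on $\cR$, $H=\imath(W)=\log|\cR|$, and $p=\Pb\{\cE\}$. The messages remain independent, and the objects of Section~\ref{sec:ref} are built from this subcode. Comparison with $[M]^k$ gives
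\begin{align}\label{eq:sub}
p\ge1-\epsilon,\qquad H\ge\cI-z\sqrt n-O(n^{1/4}).
\end{align}
Comparison with a product set $\cR'\subseteq\cR$ gives
\begin{align}\label{eq:rect}
\Pb\{W\in\cR'\mid\cE\}\le\Pb\{W\in\cR'\}^{1-\kappa}.
\end{align}
If an event $\mathcal F$ depends on one message only, its complement is a product set. Hence
\begin{align}\label{eq:one}
\Pb\{\cE\cap\mathcal F\}\ge(1-\kappa)\,p\,\Pb\{\mathcal F\}\ge\frac p2\,\Pb\{\mathcal F\}.
\end{align}

For $\cJ\subseteq[k]$, write $U_\cJ=\sum_{i\in\cJ}U_i$ and $\mC_\cJ=\Cov U_\cJ$. Define
\[
S=\sum_{1\le i<j\le k}\ip{U_i}{U_j},\qquad N=N(\mA^{1/2}U_{[k]}).
\]

\begin{lemma}\label{lem:exc}
There is a constant $c$, depending only on $\epsilon$ and $z$, such that the following holds for every sufficiently large fixed $\Lambda$ and all large $n$. Only $O(\sqrt n)$ of the $\lambda_j$ exceed $\Lambda$, and
\begin{align}\label{eq:exc}
\jmath\le\cI+\delta_\Lambda\sqrt n+S+N+R,\qquad \delta_\Lambda=\frac{c\log\Lambda}{\sqrt\Lambda},\qquad \E R^2=O(\sqrt n).
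\end{align}
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:exc}.
\end{IEEEproof}

We fix such a $\Lambda$, and let it grow only after $n\to\infty$.

\subsection{A Central Limit Theorem for the Cross Terms}

The output of the subcode is close to Gaussian. By Cram\'er's decomposition theorem, this forces typical projections of each user's codeword to be close to Gaussian as well. The next two lemmas make this precise. A \emph{test vector} is a sequence of random vectors $\xi\in\mathbb R^n$, independent of $(W,Z)$, with $\E\xi\xi^T\preceq c\,\mI$ for some constant $c$.

\begin{lemma}\label{lem:div}
If $k\to\infty$, then $D(P_{\bar Y}\|\cN(0,\mI))=O(\sqrt n+n(\log k)/\sqrt k)$.
\end{lemma}

\begin{lemma}\label{lem:proj}
Whether $k$ is constant or tends to infinity, the following hold for any sets $\cJ=\cJ_n\subseteq[k]$.
\begin{enumerate}
\item[(a)] $\|\mC_{[k]}-\gamma\mI\|_F^2=o(n)$.
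\item[(b)] For every test vector $\xi$, $\E[e^{\ii\ip\xi{U_\cJ}/\sqrt n}\mid\xi]=e^{-\xi^T\mC_\cJ\xi/(2n)}+o_{\Pb}(1)$.
\item[(c)] For deterministic $0\preceq\Psi\preceq\Lambda\mI$, $U_\cJ^T\Psi U_\cJ=\tr(\Psi\mC_\cJ)+o_{\Pb}(n)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Lemmas~\ref{lem:div} and~\ref{lem:proj} are proved in Appendices~\ref{app:div} and~\ref{app:proj}.
\end{IEEEproof}

Pass to a subsequence on which $\tau=\lim n^{-1}\sum_{i=1}^k\tr\mC_i^2$ exists. We have $k^{-1}\tr\mC_{[k]}^2\le\sum_{i=1}^k\tr\mC_i^2\le\tr\mC_{[k]}^2$. By part~(a),
\begin{align}\label{eq:v}
\frac{\Var S}{n}\to\frac{\gamma^2-\tau}2,\qquad v:=V+\frac{\gamma^2-\tau}2\in[V,V'].
\end{align}

Fix an integer $g$. A random assignment shows that the users can be split into groups $\cJ_1,\dots,\cJ_g$ so that pairs within a group contribute at most $(\Var S)/g$ to the variance of $S$. With $\cJ_{<a}=\cJ_1\cup\dots\cup\cJ_{a-1}$, the other pairs sum to
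\[
S'=\sum_{a=2}^g\ip{U_{\cJ_a}}{U_{\cJ_{<a}}}.
\]
Fix $u\in\mathbb R$. Apply (b) to an independent copy of $uU_{\cJ_{<a}}$, and (c) to $\Psi=\mC_{\cJ_a}$. This gives
\[
\E\Big[e^{\ii u\ip{U_{\cJ_a}}{U_{\cJ_{<a}}}/\sqrt n}\Bigm|W_i,\ i\in\cJ_{<a}\Big]=e^{-u^2\tr(\mC_{\cJ_a}\mC_{\cJ_{<a}})/(2n)}+o_{\Pb}(1).
\]
The main term is deterministic and all quantities are bounded. Conditioning in turn for $a=g,g-1,\dots,2$ yields $\E e^{\ii uS'/\sqrt n}=e^{-u^2\Var S'/(2n)}+o(1)$. Letting $g\to\infty$, we conclude that $S/\sqrt n\Rightarrow\cN(0,(\gamma^2-\tau)/2)$.

By Lemma~\ref{lem:exc}, $\mA$ agrees with $(1-\gamma)\mI$ outside a subspace of dimension $O(\sqrt n)$. So (a) and (c) give $\|\mA^{1/2}U_{[k]}\|^2/n\to\gamma(1-\gamma)$ in probability. Applying~\eqref{eq:noise} conditionally on $W$, we obtain $(S+N)/\sqrt n\Rightarrow\cN(0,v)$. Finally,~\eqref{eq:vh} with $x=n^{1/4}$, together with~\eqref{eq:sub} and~\eqref{eq:exc}, gives
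\begin{align}\label{eq:final}
\epsilon\ge Q\Big(\frac{z+\delta_\Lambda}{\sqrt v}\Big).
\end{align}
Since $\delta_\Lambda\to0$ as $\Lambda\to\infty$, the first claim in~\eqref{eq:goal} follows.

\subsection{Converse for Case 2: More than $n/\log n$ Users}

Suppose $m=o(\log n)$. By~\eqref{eq:v} and~\eqref{eq:final}, it remains to show that $\tau=0$ for each fixed $\Lambda$. We use the fact that a bounded variable cannot be a substantial component of an almost Gaussian one.

\begin{lemma}\label{lem:tv}
Let $b\ge1$ and $0<t\le1$. Let $\zeta,\zeta'$ be independent real random variables with $|\zeta|\le b$ and $\Var\zeta\ge t$. Then the total variation distance between the law of $\zeta+\zeta'$ and $\cN(0,1)$ is at least $\exp(-800b^2/t^2)$.
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:tv}.
\end{IEEEproof}

Fix $t\in(0,1)$. Call a unit vector $u$ heavy if $u^T\mC_iu\ge t$ for some $i\in[k]$. By~\eqref{eq:U}, Lemma~\ref{lem:tv} applies to $\zeta=\ip u{U_i}$ with $b=\max\{1,2\sqrt m\}$. With Pinsker's inequality, it shows that the divergence of $\ip u{\bar Y}$ from $\cN(0,1)$ is at least $n^{-o(1)}$, uniformly over heavy $u$.

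Take a maximal orthonormal family of heavy vectors. Let $r$ be its size and $\Pi$ the projection onto its span. Divergence from a product measure is superadditive over coordinates, so Lemma~\ref{lem:div} gives $r\le n^{1/2+o(1)}$. By maximality, $\Pi^\perp\mC_i\Pi^\perp\preceq t\mI$ for every $i\in[k]$, where $\Pi^\perp=\mI-\Pi$. Therefore
\[
\sum_{i=1}^k\tr\mC_i^2\le\sum_{i=1}^k\Big(\|\Pi^\perp\mC_i\Pi^\perp\|_F^2+2\|\mC_i\Pi\|_F^2\Big)\le tn+2\Lambda^2r .
\]
Thus $\tau\le t$ for every $t>0$, which completes the converse.

\section{Achievability of Theorem~\ref{thm:disp} (the Dispersion)}\label{sec:ach3}

\subsection{Achieving $V'$ for Any Number of Users}

For constant $k$,~\cite[Cor.~1]{yke} states that $k\log M^*(n,\epsilon)\ge\cI-\sqrt{nV'}\,Q^{-1}(\epsilon)+\frac12\log n+O(1)$. For $k\to\infty$ we use Proposition~\ref{prop:ach}. With $T_j=X_1+\dots+X_j$,
\[
\hat\jmath=\cI+N(T_k/\sigma^2)+\frac{\sqrt P}{\sigma^2}\sum_{j=1}^{k-1}\|T_j\|\zeta_j,\qquad \zeta_j=\frac{\ip{T_j}{X_{j+1}}}{\sqrt P\,\|T_j\|}.
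\]
By rotation invariance, $\zeta_j$ is independent of $X_1,\dots,X_j$, and the $\zeta_j$ are i.i.d.\ with mean $0$, variance $1$, and fourth moment at most $3$. Moreover,
\[
\E\big(\|T_j\|-\sqrt{jnP}\big)^2\le\frac{\Var\|T_j\|^2}{jnP}\le2jP .
\]
Replacing $\|T_j\|$ by $\sqrt{jnP}$ therefore changes $\hat\jmath$ by $O_{\Pb}(1)$. By Lyapunov's theorem, the last term of $\hat\jmath$, divided by $\sqrt n$, tends in law to $\cN(0,1/2)$. With~\eqref{eq:noise} this gives $(\hat\jmath-\cI)/\sqrt n\Rightarrow\cN(0,1)$. Now~\eqref{eq:ach} and~\eqref{eq:round}, with $\log\bar M=B_1-z\sqrt n/k$, give error probability at most $Q(z)+o(1)$. This settles Cases~2 and~3 and the bound $v_n\le V'$.

\subsection{Achievability for Case 1: Fewer than $n/\log n$ Users}

Here $m/\log n\to\infty$. Fix $\delta\in(0,1)$ and $z>\sqrt V\,Q^{-1}(\epsilon)$, and let $M=\lfloor\exp(B_1-z\sqrt n/k)\rfloor$. Give each user a private block of $r=\lfloor(1-\delta)m\rfloor$ channel uses. The remaining $n_0=n-kr\sim\delta n$ uses form a common block. Codewords are drawn independently, as follows.
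\begin{itemize}
\item \emph{Private part:} $X_i^p\sim\cN(0,kP\mI)$ in the block of user $i$, conditioned on $\|X_i^p\|^2\le nP$. The user is silent in the other private blocks.
\item \emph{Common part:} $X_i^c=\rho_i\Theta_i$, where $\rho_i^2=nP-\|X_i^p\|^2$ and $\Theta_i$ is an independent uniform unit vector in $\mathbb R^{n_0}$.
\end{itemize}
Each codeword has energy exactly $nP$. The conditioning removes probability at most $e^{-cm}$, and $ke^{-cm}\to0$. So in statements that hold in probability, the $k$ transmitted private parts may be treated as Gaussian. The receiver uses maximum likelihood decoding.

Let $Y_i^p,Z_i^p$ and $Y^c,Z^c$ be the output and noise in the private and common blocks. For $\cS\subseteq[k]$ of size $s$, put $Y_\cS^c=Z^c+\sum_{i\in\cS}X_i^c$ and
\[
\jmath_i=\log\frac{\phi(Z_i^p)}{g_{\sigma^2}(Y_i^p)},\qquad
\jmath_\cS=\sum_{i\in\cS}\jmath_i+\frac{n_0}2\log\frac{\|Y_\cS^c\|^2}{n_0}-\frac{\|Z^c\|^2-n_0}2 .
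\]
Consider a competitor that is wrong exactly on $\cS$. Given its private parts, the sum of its unsent common parts is rotation invariant. Apply~\eqref{eq:mix} in dimension $n_0$, use $\sup_vg_v(y)=(2\pi e\|y\|^2/n_0)^{-n_0/2}$, and then average over the private parts. The mean likelihood ratio of the competitor is at most $n^ce^{-\jmath_\cS}$. Given the transmitted codewords and the noise, the error probability is thus at most
\begin{align}\label{eq:union}
n^c\sum_{\cS\ne\emptyset}e^{\psi(\cS)},\qquad \psi(\cS)=s\log M-\jmath_\cS .
\end{align}

With probability tending to one, the following hold uniformly in $i$ and $\cS$:
\begin{align}
\jmath_i&=\frac r2\log\sigma^2+o(m),& \rho_i^2&=(1+o(1))n_0P,\label{eq:typ1}\\
\|Y_\cS^c\|^2&=(1+o(1))n_0(1+sP),& \ip{Y^c}{X_i^c}&\le2n_0P.\label{eq:typ2}
\end{align}
For~\eqref{eq:typ1}, the $3k$ chi-squared variables involved all lie within $O(\sqrt{m\log n})=o(m)$ of their mean $r$. For the first part of~\eqref{eq:typ2}, the $k+1=o(n_0)$ independent uniform unit vectors $\Theta_1,\dots,\Theta_k,Z^c/\|Z^c\|$ have Gram matrix $\mI+o_{\Pb}(1)$ in operator norm, by the singular value bounds for Gaussian matrices~\cite[Th.~II.13]{ds}. For the second part, $\Theta_i$ is independent of $Y^c-X_i^c$. The spherical tail bound then gives $\ip{Y^c}{X_i^c}=\rho_i^2+O(\sqrt{nk\log n})=\rho_i^2+o(n)$ for all $i$.

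Since $\log M=\frac m2\log\sigma^2+o(m)$, it follows that
\[
\psi(\cS)=\frac{n_0}2\Big[\frac sk\log\sigma^2-\log(1+sP)\Big]+o(n).
\]
The bracket is strictly convex in $s$ and vanishes at $s=0$ and $s=k$. If $k$ is constant, it is a negative constant for each $1\le s<k$. If $k\to\infty$, it is at most $-c$ for $1\le s\le k/2$, as one checks at the two endpoints. As $2^k=e^{o(n)}$, these sets contribute $o(1)$ to~\eqref{eq:union}.

Suppose $k\to\infty$ and $s=k-j>k/2$. By~\eqref{eq:typ2}, $\|Y^c\|^2-\|Y_\cS^c\|^2\le4jn_0P$ and $\|Y_\cS^c\|^2\ge n_0kP/3$. Hence, for large $n$,
\[
\psi(\cS)-\psi([k])\le j\Big(-\frac{n_0}{2k}\log\sigma^2+o(m)\Big)+\frac{n_0}2\log\Big(1+\frac{12j}k\Big)\le-jm .
\]
The sum of $e^{-jm}$ over these sets is at most $(1+e^{-m})^k\to1$. In both cases we obtain
\begin{align}\label{eq:last}
\epsilon^*(n,M)\le\Pb\{\jmath_{[k]}\le k\log M+c\log n\}+o(1).
\end{align}

Let $S^c=\sigma^{-2}\sum_{i<j}\ip{X_i^c}{X_j^c}$. Given radii satisfying~\eqref{eq:typ1}, it has mean zero and variance at most $(1+o(1))n_0/2$. Also $\sum_i\rho_i^2=kn_0P+O_{\Pb}(k\sqrt n)$, so $\|Y^c\|^2=n_0\sigma^2(1+O_{\Pb}(n^{-1/2}))$. We linearize the logarithm in $\jmath_{[k]}$ and use $\|X_i\|^2=nP$ to get
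\[
\jmath_{[k]}=\cI+\frac12\Big(\frac{\|Y\|^2}{\sigma^2}-\|Z\|^2\Big)+O_{\Pb}(1)=\cI+S^c+N\Big(\sigma^{-2}\sum_iX_i\Big)+O_{\Pb}(1).
\]
By~\eqref{eq:noise}, \eqref{eq:last}, and Chebyshev's inequality, for every $x>0$,
\[
\limsup\epsilon^*(n,M)\le Q\Big(\frac{z-x}{\sqrt V}\Big)+\frac{\delta}{2x^2}.
\]
This is less than $\epsilon$ if first $x$ and then $\delta$ are chosen small. Theorem~\ref{thm:disp} is proved.

\section{Conclusion}\label{sec:end}

The capacity formula of~\cite{ccg} is a sharp threshold whenever the mean number of active users diverges, and its leading correction reflects the randomness of that number. With always-active users and error probability below $1/2$, the dispersion doubles as the number of users passes the order $n/\log n$.

We have not determined the dispersion inside that transition, where Theorem~\ref{thm:disp} only places it in $[1/2,1]$. When $\alpha\to1$ with $\alpha<1$, Theorem~\ref{thm:random} shows that the correction is $o(B_1/\sqrt k)$ but does not identify it. Random access with bounded $k$ is not treated.

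\appendices

\section{Proof of Lemma~\ref{lem:sphere}}\label{app:sphere}

Let $\nu=n/2-1$. A uniform unit vector has characteristic function $\Omega(\|t\|)$, where
\[
\Omega(x)=\nu!\,(2/x)^\nu J_\nu(x)=\prod_{l\ge1}(1-x^2/x_l^2).
\]
The positive zeros $x_l$ of the Bessel function $J_\nu$ exceed $\nu$ and satisfy $\sum_lx_l^{-2}=1/(2n)$, and $|J_\nu|\le1$ on the positive axis~\cite{wat}. Hence $\Omega(\ii x)\le e^{x^2/(2n)}$ for real $x$, and $0\le\Omega(x)\le e^{-x^2/(2n)}$ for $0\le x\le\nu$. For $x\ge\nu$ and large $n$, Stirling's formula gives $|\Omega(x)|\le\nu!\,(2/\nu)^\nu\le e^{-n/8}$. Setting $x=\sqrt{nP}\|t\|$ and taking $d$th powers proves~\eqref{eq:mgf}.

For~\eqref{eq:mix}, condition on $\|T\|=r>0$. The left side becomes $f_r(y)=\phi(y)e^{-r^2/2}\Omega(\ii r\|y\|)$, whose last factor increases with $r$. For $G\sim\cN(0,(r^2/n)\mI)$,
\[
g_{1+r^2/n}(y)=\E f_{\|G\|}(y)\ge e^{-1/2}f_r(y)\,\Pb\{r^2\le\|G\|^2\le r^2+1\}.
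\]
The $\chi_n^2$ density is at least $c/\sqrt n$ on $[n,n+\sqrt n]$, so this probability is at least $c/(1+r^2)$.

\section{Proof of Lemma~\ref{lem:exc}}\label{app:exc}

Put $\mu_i=\mA^{1/2}\E X_i$, $l_i=2\ip{\mu_i}{U_i}$, and $\Delta_i=nP/\sigma^2-\|U_i\|^2$. Since $\|U_i+\mu_i\|^2\le nP/\sigma^2$,
\begin{align}\label{eq:def}
\Delta_i-l_i\ge\|\mu_i\|^2\ge0 .
\end{align}
Expanding~\eqref{eq:j} and using $\|U_0\|^2\le\|Z\|^2/\sigma^2$, we get
\begin{align}\label{eq:jd}
\jmath\le\cI+L-\frac12\sum_i\Delta_i+S+N .
\end{align}
We shall bound $\Delta=\sum_i\E\Delta_i$.

By~\eqref{eq:U} and $m\le n$, each of $S$, $N$, and $\sum_{j\ne i}l_j$ has second moment at most $6\Lambda n$, even conditionally on any value of $W_i$. Let $\cG=\{\jmath>H-\sqrt n\}$. By~\eqref{eq:vh}, $\Pb\{\cE\setminus\cG\}\le e^{-\sqrt n}$. On $\cG$, relations~\eqref{eq:sub}, \eqref{eq:def}, and~\eqref{eq:jd} give
\[
\Delta_i+\sum_{j\ne i}l_j\le\sum_j\Delta_j\le2L+2(S+N)+2(|z|+2)\sqrt n .
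\]
Let $t=2L+c_2\sqrt{\Lambda n}$, with $c_2\ge1$ large in terms of $\epsilon$ and $z$. Chebyshev's inequality yields
\[
\Pb\{\cG,\ \Delta_i>t\}\le\frac p4\Pb\{\Delta_i>t\},\qquad \Pb\Big\{\cG,\ \sum_j\Delta_j>t\Big\}\le\frac p4 .
\]
The first inequality and~\eqref{eq:one} imply $\Pb\{\Delta_i>t\}\le4e^{-\sqrt n}/p$. The second implies $\Pb\{\sum_j\Delta_j\le t\}\ge p/2$ for large $n$.

When $\Delta_i\le t$,~\eqref{eq:def} gives $|\Delta_i|\le\min\{t,\Delta_i-l_i\}+|l_i|$, and so $\Delta_i^2\le2t(\Delta_i-l_i)+2l_i^2$. In all cases $|\Delta_i|\le4m$. Since $\E l_i=0$ and $\sum_i\E l_i^2\le4\Lambda n$,
\[
\Var\sum_i\Delta_i\le2t\Delta+8\Lambda n+o(1)\le2t\Delta+9t^2 .
\]
Chebyshev's inequality now gives $\Delta\le t+\sqrt{(2/p)(2t\Delta+9t^2)}$. Hence $\Delta\le c_3t$, where $c_3$ depends only on $\epsilon$.

On the other hand, $\tr\Sigma\le knP$ gives
\[
\Delta\ge\tr\big((\sigma^{-2}\mI-\mA)\Sigma\big)=\sum_{\lambda_j>\Lambda}(1-\lambda_j^{-1})(\lambda_j-\sigma^{-2})\ge\frac14\sum_{\lambda_j>\Lambda}\lambda_j .
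\]
So at most $4\Delta/\Lambda$ eigenvalues exceed $\Lambda$, and $L\le2\Delta(\log\Lambda)/\Lambda$. If $4c_3(\log\Lambda)/\Lambda\le1/2$, then $\Delta\le c_3t$ implies $\Delta\le2c_2c_3\sqrt{\Lambda n}$, and hence $L\le\delta_\Lambda\sqrt n$. Finally,~\eqref{eq:def} and~\eqref{eq:jd} give~\eqref{eq:exc} with $R=-\frac12\sum_il_i$, for which $\E R^2\le\Lambda\sum_i\|\mu_i\|^2\le\Lambda\Delta$.

\section{Proof of Lemma~\ref{lem:div}}\label{app:div}

Let $F=-\log P_{W|Y}(W|Y)$. By Lemma~\ref{lem:j} and~\eqref{eq:sub},
\[
D(P_{\bar Y}\|\cN(0,\mI))=D(P_Y\|q)=\E\jmath-H+\E F\le\E F+O(\sqrt n).
\]
Since $\Pb\{\cE,F>x\}\le e^{-x}$, we have $F\le\log(2/p)$ with probability at least $p/2$. Therefore $\E F=O(1+\sqrt{\Var F})$.

With $x(w)=\sum_is_i(w_i)$,
\[
F=\log\sum_{w\in\cR}\exp\Big\{-\frac12\|x(W)-x(w)\|^2-\ip Z{x(W)-x(w)}\Big\}.
\]
Its gradient in $Z$ is $\E[x(W)|Y]-x(W)$. The mean square of this vector is at most $\E\|Y-x(W)\|^2=n$. Let $F_i$ be defined like $F$, with the sum restricted to $w_i=W_i$. Then $F_i$ does not depend on $W_i$, and $F-F_i=-\log P_{W_i|Y}(W_i|Y)$. This difference is nonnegative and exceeds $\log M+x$ with probability at most $e^{-x}$. The Efron--Stein and Gaussian Poincar\'e inequalities~\cite[Ch.~3]{blm} give
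\[
\Var F\le\E\|\nabla_ZF\|^2+\sum_i\E(F-F_i)^2\le n+k(\log M+2)^2 .
\]
By Theorem~\ref{thm:cap}, $\log2\le\log M\le2B_1$ for large $n$. The lemma follows.

\section{Proof of Lemma~\ref{lem:proj}}\label{app:proj}

\subsection{Projections of the Output}

We first show that, for every test vector $\xi$,
\begin{align}\label{eq:G}
\E\big[e^{\ii\ip\xi{\bar Y}/\sqrt n}\bigm|\xi\big]=e^{-\|\xi\|^2/(2n)}+o_{\Pb}(1).
\end{align}
Talagrand's inequality~\cite{tal} states that a random vector with law $\mu$ can be coupled with $G\sim\cN(0,\mI)$ at mean square distance at most $2D(\mu\|\cN(0,\mI))$. If $\E\|Y'-G\|^2=o(n)$ and $(Y',G)$ is independent of $\xi$, then $\E\ip\xi{Y'-G}^2=o(n)$, so $Y'$ has property~\eqref{eq:G}. For $k\to\infty$,~\eqref{eq:G} therefore follows from Lemma~\ref{lem:div}.

Let $k$ be constant. Given $\cE$, the output has density $p^{-1}e^{-H}\phi(y-x(\mathcal D(y)))$ on $\{\mathcal D(y)\in\cR\}$. By~\eqref{eq:sub}, \eqref{eq:exc}, and the Cauchy--Schwarz inequality,
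\[
D(P_{Y|\cE}\|q)=\E[\jmath\mid\cE]-H-\log p=O(\sqrt n).
\]
Also $D(P_{Z|W,\cE}\|\cN(0,\mI)\mid P_{W|\cE})\le-\log p$. Let $Y'=U_{[k]}+\mA^{1/2}Z'$, where $W$ is drawn from $P_{W|\cE}$ and $Z'$ is independent standard noise. Two applications of Talagrand's inequality couple $Y'$ with $G$ at mean square distance $O(\sqrt n)$. So $Y'$ has property~\eqref{eq:G}.

By~\eqref{eq:rect} and $u^{1-\kappa}\le u+\kappa$, conditioning on $\cE$ raises the probability of a product set by at most $\kappa$. The complement of a product set is a disjoint union of $k$ product sets, so conditioning lowers it by at most $k\kappa$. A complex function bounded by $1$ is a combination, with coefficients $\pm1,\pm\ii$, of four mixtures of indicators. Hence conditioning changes $\E\prod_if_i(W_i)$ by at most $4^kk\kappa$ whenever all $|f_i|\le1$. The characteristic functions of $Y'$ and $\bar Y$ thus differ uniformly by $o(1)$, which proves~\eqref{eq:G}.

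\subsection{Proof of the Three Claims}

(a) Let $\bar\mC=\Cov\bar Y$ and fix $\delta\in(0,1)$. Let $\Pi$ project onto the eigenvectors of $\bar\mC$ with eigenvalue below $1-\delta$, and suppose $(\tr\Pi)/n\to a$. Apply~\eqref{eq:G} to $\xi=u\Pi G$, take expectations, and use $\cos x\ge1-x^2/2$. This gives
\[
e^{-u^2a/2}\ge1-(1-\delta)u^2a/2 ,
\]
which fails for small $u$ unless $a=0$. Together with $\tr\bar\mC\le n$ and $\bar\mC\preceq\Lambda\mI$, this yields $\|\bar\mC-\mI\|_F^2=o(n)$. Now $\mC_{[k]}=\bar\mC-\mA$, and $\|\mA-\sigma^{-2}\mI\|_F^2=O(\sqrt n)$ by Lemma~\ref{lem:exc}.

(b) We have $\|\xi\|^2=O_{\Pb}(n)$, and the preceding step gives $\xi^T\bar\mC\xi=\|\xi\|^2+o_{\Pb}(n)$. Also,~\eqref{eq:G} holds for each rational multiple of $\xi$. Suppose (b) fails. A diagonal argument then produces deterministic vectors $\xi_n$, along a subsequence, with two properties:
\begin{itemize}
\item the error in (b) at $\xi_n$ stays away from zero;
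\item $\ip{\xi_n}{\bar Y}/\sqrt n\Rightarrow\cN(0,s)$ for some $s\ge0$, and its variance tends to $s$.
\end{itemize}
The variables $\ip{\xi_n}{U_\cJ}/\sqrt n$ and $\ip{\xi_n}{\bar Y-U_\cJ}/\sqrt n$ are independent and centered, with bounded variances. Pass to a subsequence on which both converge in law. Cram\'er's theorem~\cite{cra} states that independent summands of a normal variable are normal, possibly degenerate. So the limits are $\cN(0,s_1)$ and $\cN(0,s_2)$ with $s_1+s_2=s$. By Fatou's lemma the two variances have lower limits at least $s_1$ and $s_2$, while their sum tends to $s$. Hence $\xi_n^T\mC_\cJ\xi_n/n\to s_1$, which contradicts the first property.

(c) Apply (b) to $\xi=u\Psi^{1/2}G$ and take expectations. The variance of $\xi^T\mC_\cJ\xi$ is $O(n)$, so
\[
\E e^{-u^2U_\cJ^T\Psi U_\cJ/(2n)}=e^{-u^2\tr(\Psi\mC_\cJ)/(2n)}+o(1)
\]
for every $u$. Since $\tr(\Psi\mC_\cJ)/n$ is bounded, the continuity theorem for Laplace transforms gives (c).

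\section{Proof of Lemma~\ref{lem:tv}}\label{app:tv}

We use the truncation argument behind Sapogov's quantitative form of Cram\'er's theorem; see~\cite{lo}. Put $r=5b/t$, and suppose that the distance is less than $e^{-32r^2}$. Couple $\zeta+\zeta'$ with a standard normal $G$ so that they differ with probability less than $e^{-32r^2}$. Let $\zeta''=\zeta'1\{|\zeta'|\le9r\}$. Then $|\zeta+\zeta''|\le10r$. Moreover, $\zeta+\zeta''=G$ whenever $\zeta+\zeta'=G$ and $|G|\le8r$, which fails with probability at most $3e^{-32r^2}$. For complex $u$ with $|u|\le r$, the Cauchy--Schwarz inequality gives
\[
\big|\E e^{u\zeta}\,\E e^{u\zeta''}-e^{u^2/2}\big|\le3e^{-22r^2}+\sqrt3\,e^{-15r^2}<e^{-r^2/2}\le|e^{u^2/2}| .
\]
So $\E e^{u\zeta}$ has no zero in this disk. Its logarithm $f$ is analytic there, with $f(0)=0$ and $\operatorname{Re}f\le br$. Carath\'eodory's inequality for Taylor coefficients gives $|f''(0)|/2\le2br/r^2$. Hence $t\le\Var\zeta=f''(0)\le4b/r=4t/5$, a contradiction.

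\begin{thebibliography}{99}
\bibitem{ccg} X. Chen, T.-Y. Chen, and D. Guo, ``Capacity of Gaussian many-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017, arXiv:1607.01048.
\bibitem{pol} Y. Polyanskiy, ``A perspective on massive random-access,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2017.
\bibitem{rk} J. Ravi and T. Koch, ``Scaling laws for Gaussian random many-access channels,'' arXiv:2012.10350.
\bibitem{jkr} Y. Jin, Y.-H. Kim, and B. D. Rao, ``Support recovery of sparse signals,'' arXiv:1003.0888.
\bibitem{sc} J. Scarlett and V. Cevher, ``Limits on support recovery with probabilistic models: An information-theoretic framework,'' arXiv:1501.07440.
\bibitem{rxz} G. Reeves, J. Xu, and I. Zadik, ``The all-or-nothing phenomenon in sparse linear regression,'' in \emph{Proc. Conf. Learning Theory}, 2019.
\bibitem{hay} M. Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
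\bibitem{ppv} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{ml} E. MolavianJazi and J. N. Laneman, ``A second-order achievable rate region for Gaussian multi-access channels via a central limit theorem for functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{smg} J. Scarlett, A. Martinez, and A. Guill\'en i F\`abregas, ``Second-order rate region of constant-composition codes for the multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{yke} R. C. Yavas, V. Kostina, and M. Effros, ``Gaussian multiple and random access channels: Finite-blocklength analysis,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021, arXiv:2001.03867.
\bibitem{ft} S. L. Fong and V. Y. F. Tan, ``A proof of the strong converse theorem for Gaussian multiple access channels,'' arXiv:1502.03204.
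\bibitem{kos} O. Kosut, ``A second-order converse bound for the multiple-access channel via wringing dependence,'' arXiv:2007.15664.
\bibitem{tan1} V. Y. F. Tan, ``Second-order asymptotics for the Gaussian multiple-access channel at corner points,'' arXiv:2608.18231.
\bibitem{tan2} V. Y. F. Tan, ``Second-order asymptotics for the Gaussian MAC on the relative interior of the sum-rate face,'' arXiv:2609.18013.
\bibitem{yt} R. C. Yavas and V. Y. F. Tan, ``Second-order asymptotics of the maximum weighted sum rate for discrete memoryless multiple-access channels,'' arXiv:2612.18352.
\bibitem{hy} T. S. Han and H. Yagi, ``Information-spectrum methods for multiple-access channels---Part III: The strong converse in the $K$-user Gaussian case,'' arXiv:2611.16664.
\bibitem{pv} Y. Polyanskiy and S. Verd\'u, ``Empirical distribution of good channel codes with nonvanishing error probability,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
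\bibitem{vh} S. Verd\'u and T. S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, 1994.
\bibitem{ds} K. R. Davidson and S. J. Szarek, ``Local operator theory, random matrices and Banach spaces,'' in \emph{Handbook of the Geometry of Banach Spaces}, vol.~1. North-Holland, 2001.
\bibitem{wat} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. Cambridge Univ. Press, 1944.
\bibitem{blm} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.
\bibitem{tal} M. Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol.~6, 1996.
\bibitem{cra} H. Cram\'er, ``\"Uber eine Eigenschaft der normalen Verteilungsfunktion,'' \emph{Math. Z.}, vol.~41, 1936.
\bibitem{lo} Yu. V. Linnik and I. V. Ostrovskii, \emph{Decomposition of Random Variables and Vectors}. Amer. Math. Soc., 1977.
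\end{thebibliography}
\end{document}
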